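# A Short Proof for Fast and Space-Efficient Parallel Biconnectivity

Claude

*Autonomous unpublished manuscript*

## Abstract

Dong, Wang, Gu, and Sun showed that their FAST-BCC algorithm finds the biconnected components of a graph with $n$ vertices and $m$ edges in $O(n+m)$ expected work, $O(\log^3 n)$ span with high probability, and $O(n)$ auxiliary space. We give a short proof of this theorem, for the same algorithm and with the same bounds.

Correctness follows from two lemmas of one paragraph each. The argument starts from the definition of biconnectivity and needs no induction on the tree, no cycle space, and no form of Menger's theorem. For the cost bounds, we give a simple connectivity routine that stores at most one candidate edge per vertex at any time.

## 1 Introduction

Let $G=(V,E)$ be an undirected graph with $n$ vertices and $m$ edges. A vertex set is **biconnected** if it induces a connected subgraph that stays connected when any one vertex is deleted. A **biconnected component (BCC)** is a maximal biconnected set. We abbreviate connected component as CC.

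Hopcroft and Tarjan [7] compute all BCCs in linear time by depth-first search. Tarjan and Vishkin [11] showed that any spanning tree will do, which gives a parallel algorithm using $O(n+m)$ space. FAST-BCC, due to Dong et al. [5], needs only $O(n)$ space beyond the input. It selects a subgraph of $G$ called the *skeleton*, labels the vertices by their CCs in the skeleton, and adds one *head* vertex to each label class. The algorithm takes a few lines to state, but its correctness proof in [5] takes two facts and eight lemmas.

**In this paper, we give a short proof that FAST-BCC is correct and runs in $O(n+m)$ expected work, $O(\log^3 n)$ span with high probability, and $O(n)$ auxiliary space** (Thm. 4.5).

The idea is to color each tree edge with the label of its lower endpoint, and to ask what happens when a vertex $x$ is deleted. We show that two tree edges at $x$ have the same color if they lead to vertices that are still connected. Since no vertex disconnects a BCC, the subtree joining its vertices has a single color. An easy converse puts each color inside one BCC. Maximality then identifies the BCC, the subtree, and the color class, and the head is the top of the subtree.

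For the cost bounds, the one delicate step is to compute CCs without room to copy the edges. We let each vertex offer one edge at a time, and contract the offered edges by a low-diameter decomposition. Every result we cite is thus applied only to an explicit input of size $O(n)$, and none of them concerns biconnectivity.

## 2 Preliminaries

**Computational Model.** As in [5], we use binary fork-join parallelism with compare-and-swap. *Work* counts instructions, and *span* is the length of the longest chain of dependent instructions. The input is a simple graph stored in read-only adjacency arrays. *Auxiliary space* counts all other words of memory, apart from the call stacks of running threads. A bound $O(f(n))$ holds *with high probability* (whp) if, for every $c\ge1$, the bound $O(cf(n))$ holds with probability at least $1-n^{-c}$.

**Notation.** Let $T$ be a rooted spanning tree. We write $p(v)$ for the parent of $v$, $e_v$ for the tree edge $v$–$p(v)$, and $T_v$ for the subtree rooted at $v$. The tree path from $x$ to $y$ is $x\sim y$. Following [5], edges have four types.

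- A tree edge $e_v$ is **plain** if some edge of $G$ joins a vertex in $T_v$ to a vertex outside $T_{p(v)}$. Such an edge is a *witness* for $e_v$. A tree edge with no witness is a **fence** edge.
- A non-tree edge is a **back** edge if one endpoint is an ancestor of the other, and a **cross** edge otherwise.

The **skeleton** $G'$ has vertex set $V$ and consists of the plain and cross edges. The root is isolated in $G'$.

**Parallel Primitives.** We use prefix sums and the following standard results. On an input of size $k$, each takes $O(k)$ expected work, $O(\log^2 k)$ span whp, and $O(k)$ space.

- *Semisort* [2, 6] groups records by key.
- The *Euler tour technique (ETT)* [2, 11] takes a forest with a chosen root in each tree. It computes $p(\cdot)$ and tour positions $\mathit{first}[\cdot]$ and $\mathit{last}[\cdot]$ in a range of size $O(k)$, such that $w\in T_v$ iff $\mathit{first}[v]\le \mathit{first}[w]\le \mathit{last}[v]$.
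- *Range minima* [2] preprocesses an array so that the minimum (or maximum) of any interval can be found in $O(1)$ work.
- *Low-diameter decomposition (LDD)* [8] partitions a graph into clusters, each with a center and a spanning tree. Every fixed edge has both endpoints in one cluster with probability at least $1/2$. This is one run of the algorithm of [8] with a small constant $\beta$; see Lem. 4.1, Lem. 4.2, Cor. 4.5, and Sec. 5 there, and [3] for the fork-join model.

## 3 Existing Proofs

### 3.1 The Tarjan-Vishkin Proof

Tarjan and Vishkin [11, Thm. 1] define an auxiliary graph on the edges of $G$ whose CCs correspond to the BCCs. Its restriction to tree edges becomes $G'$ when each $e_v$ is renamed $v$, and Dong et al. remark that the two algorithms are equivalent. This gives the shortest earlier route to correctness that we know. It has four steps.

1. Lying on a common cycle is an equivalence relation on edges, and its classes are the BCCs.
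2. The fundamental cycles of $T$ generate this relation. The proof expands a cycle in the cycle basis, orders the summands suitably, and applies induction.
3. Adjacency in the auxiliary graph generates the same relation as the fundamental cycles do.
4. To reach the output of FAST-BCC, one must also turn edge classes into vertex labels and heads. This requires showing that each BCC is connected in $T$.

Our Lem. 4.3 is one direction of step 3, and its argument is theirs. Lem. 4.4 takes the place of the other direction. Because it is stated in terms of vertex deletion, it applies directly to the definition of a BCC. As a result, step 2 disappears, step 1 shrinks to the elementary Fact 4.1, and step 4 becomes a by-product.

### 3.2 Other Existing Proofs

Dong et al. [5] argue directly. They first establish properties of heads and articulation points, and then use an induction on depth and several case analyses. The observation that a single edge can witness a whole path of plain edges appears in both [5] and [11], and we use it too.

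Examining the pieces of $T-x$ is a standard way to test whether $x$ is an articulation point. Close in spirit to Lem. 4.4, Pritchard and Thurimella [9, Prop. 6.7] generate the BCCs by a relation between edges that share a vertex. Their proof goes through the theorem of [11]. The representation by labels and heads is from Ben-David et al. [1].

### 3.3 Space-Efficient Connectivity

Shun, Dhulipala, and Blelloch [10] compute CCs by repeatedly contracting an LDD. The contracted graphs may have $\Theta(m)$ edges. Dhulipala et al. [4, Thm. C.2] reduce the space to $O(n)$ using a spanner bound, hashing, and restarts. Dong et al. [5] instead follow an LDD with a concurrent union-find structure. Our routine in Sec. 5 combines the contraction of [10] with edge proposals in the style of Borůvka's algorithm, and needs neither the spanner bound nor union-find.

## 4 The FAST-BCC Algorithm

### 4.1 Algorithmic Details

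**Algorithm 1** (FAST-BCC [5]).

1. *First-CC.* Compute a spanning forest of $G$.
2. *Rooting.* Root its trees and compute $p$, $\mathit{first}$, and $\mathit{last}$ by ETT.
3. *Tagging.* For each $v$, compute $\mathit{low}[v]$ and $\mathit{high}[v]$. These are the minimum and maximum of $\mathit{first}[w]$ over all $w$ that lie in $T_v$ or are joined to $T_v$ by a non-tree edge.
4. *Last-CC.* Label each vertex $v$ with its CC $l[v]$ in $G'$. For each non-root $v$ with $l[v]\ne l[p(v)]$, set $\mathit{head}[l[v]]=p(v)$.

Each label $k$, other than the label of a root, represents the set $\{v: l[v]=k\}\cup\{\mathit{head}[k]\}$.

The skeleton is never stored, because the type of an edge can be read from the tags in $O(1)$ work. The array $p$ identifies tree edges, and the ancestor test of ETT separates back edges from cross edges. A tree edge $e_v$ with $u=p(v)$ is a fence edge iff $T_v$ and all its non-tree neighbors lie in $T_u$, that is, iff
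$$\mathit{first}[u]\le \mathit{low}[v]\quad\text{and}\quad \mathit{high}[v]\le \mathit{last}[u].$$
The pseudocode in [5] also tries this test with $u$ and $v$ exchanged. That test always fails, since $\mathit{low}[u]\le\mathit{first}[u]<\mathit{first}[v]$.

### 4.2 Correctness for the FAST-BCC Algorithm

The CCs of $G$ do not interact, and an isolated vertex is trivial. We therefore assume that $G$ is connected with $n\ge2$, so every BCC has at least two vertices. The rooted spanning tree $T$ is arbitrary.

**Fact 4.1.** *Every edge lies in exactly one BCC, and all edges of a cycle lie in the same BCC.*

*Proof.* The vertex set of an edge or a cycle is biconnected, so it extends to a BCC. If two BCCs share two vertices, then after any one deletion they are still connected and still intersect. Their union is thus biconnected, and they are equal by maximality. ∎

**Theorem 4.2.** *In Alg. 1, all writes to the head of a label agree, and the represented sets are exactly the BCCs of $G$, each appearing once.*

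Call $l[v]$ the **color** of the tree edge $e_v$. We prove one lemma for each direction.

**Lemma 4.3.** *All tree edges of one color lie in one BCC.*

*Proof.* By Fact 4.1, it suffices to show that $e_u$ and $e_v$ lie on a common cycle whenever $u$–$v$ is an edge of $G'$. If $u$–$v$ is a cross edge, then $u\sim v$ contains $e_u$ and $e_v$, and $u$–$v$ closes the cycle. If it is plain, say with $u=p(v)$ and witness $x$–$y$, then $x\sim y$ contains $e_u$ and $e_v$, and $x$–$y$ closes the cycle. ∎

**Lemma 4.4.** *If $y$ and $z$ are connected in $G-x$, then $x\sim y$ and $x\sim z$ begin with edges of the same color.*

*Proof.* It suffices to treat the case where $y$–$z$ is an edge and the two tree paths begin with different edges. At least one path begins downward, say $x\sim y$ begins with $e_u$ for a child $u$ of $x$. Then $y\in T_u$ and $z\notin T_u$. Hence $y$–$z$ is a witness for every edge of $y\sim u$, and $l[y]=l[u]$.

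- If $x\sim z$ begins with $e_w$ for another child $w$, then likewise $l[z]=l[w]$. Also, $y$–$z$ is a cross edge, so $l[u]=l[y]=l[z]=l[w]$.
- If $x\sim z$ begins with $e_x$, then $z\notin T_x$. So $y$–$z$ is a witness for $e_u$, and $l[u]=l[x]$. ∎

*Proof of Thm. 4.2.* Let $C$ be a BCC, and let $S$ be the smallest subtree of $T$ containing $C$. Every degree-one vertex of $S$ is in $C$. Thus any two edges of $S$ that meet at a vertex $x$ begin paths from $x$ to two vertices of $C\setminus\{x\}$. This set is connected in $G-x$, so the two edges have the same color by Lem. 4.4. Hence all edges of $S$ have one color $k$.

By Lem. 4.3, the edges of color $k$ lie in one BCC $C'$. Therefore
$$C\subseteq V(S)\subseteq C',$$
and the three sets are equal by maximality of $C$. A tree edge with both endpoints in $S$ belongs to $S$. So the edges of $S$ are exactly the edges of color $k$.

Let $h$ be the top vertex of $S$. The vertices labeled $k$ are the lower endpoints of the edges of $S$, which form $C\setminus\{h\}$. Those whose parent has a different label are the children of $h$ in $S$, and there is at least one. So Step 4 writes $h$, and only $h$, to $\mathit{head}[k]$, and label $k$ represents $C$.

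Finally, every tree edge lies in some BCC, and hence in that BCC's subtree $S$. So every color arises in this way, and $C\mapsto k$ is a bijection. ∎

### 4.3 Cost Bounds for the FAST-BCC Algorithm

**Theorem 4.5** (Dong et al. [5]). *Alg. 1 computes the BCCs of $G$ in $O(n+m)$ expected work, $O(\log^3 n)$ span whp, and $O(n)$ auxiliary space.*

*Proof.* Correctness is Thm. 4.2. Steps 1 and 4 apply Thm. 5.1 below to $G$ and to $G'$, and the heads are set in one parallel loop. Step 2 is one call to ETT, with the vertices that name the CCs as roots.

For Step 3, each vertex $u$ computes the minimum of $\mathit{first}$ over itself and its non-tree neighbors. This takes $O(n+m)$ work and $O(\log n)$ span in total. It stores the result at position $\mathit{first}[u]$ of an array of size $O(n)$, whose other entries are $+\infty$. Then $\mathit{low}[v]$ is the range minimum over $[\mathit{first}[v],\mathit{last}[v]]$. The computation of $\mathit{high}$ is symmetric. Each step is within the stated bounds. ∎

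## 5 Implementation Details

It remains to compute CCs in a subgraph that we cannot afford to write down.

**Theorem 5.1.** *Let $H$ be a spanning subgraph of $G$ whose edges are recognized by an $O(1)$-work test. A spanning forest of $H$ can be computed, and each CC labeled by one of its vertices, in $O(n+m)$ expected work, $O(\log^3 n)$ span whp, and $O(n)$ auxiliary space.*

*Proof.* We grow a forest $F\subseteq H$, initially edgeless, and name each of its trees by one of its vertices. An edge is *open* if it is in $H$ and joins different trees of $F$.

Each vertex has a cursor in its adjacency array, which only moves past edges that are not open. A vertex is *active* until its cursor runs off the end, and each active vertex stores the name of its tree. An edge is then open iff it is in $H$ and its endpoints are active with different names. This can be tested in $O(1)$ work.

We repeat the following round.

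1. Each active vertex moves its cursor to its first open edge, and becomes inactive if it has none. If no vertex remains active, stop.
2. Let $Q$ be the graph whose nodes are the trees with an active vertex, and whose edges are those under the cursors. Build $Q$ by semisorting, keeping one edge from each parallel class, and run LDD on it.
3. Add the edges of the cluster trees to $F$. Give each merged tree the name of its cluster's center, and update the active vertices.

At termination no edge is open, so $F$ is a spanning forest of $H$. To label all vertices, record which name replaces each discarded name, and replay these records round by round in reverse. There are fewer than $n$ records, so the replay takes $O(n)$ work in total and $O(\log n)$ span per round.

**Space.** Each $Q$ has at most $n$ nodes and $n$ edges, and is discarded after its round. All other data has size $O(n)$.

**Work.** A cursor advances by searching consecutive windows of $1,2,4,\dots$ entries, each with a parallel reduction. Passing $s$ entries takes $O(1+s)$ work and $O(\log^2 n)$ span, and at most $2m$ entries are ever passed.

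Let $a_t$ be the number of vertices still active after step 1 of round $t$, with $a_0=n$. The remaining expected work of round $t$ is $O(a_{t-1})$. Given the past, each of the $a_t$ cursors points to an edge that stops being open in round $t$ with probability at least $1/2$. An edge stops being open only once, and lies under at most two cursors. Hence
$$\tfrac12\,\mathbb E\Big[\sum_{t\ge1}a_t\Big]\le 2m,$$
and the expected work is $O(n+m)$.

**Span.** Every node of $Q$ has an incident edge, so it shares its cluster with another node with probability at least $1/2$. If $Q$ has $q$ nodes, the expected number of clusters is therefore at most $q/2+q/4=3q/4$. The next $Q$ has at most one node per cluster. So an open edge remains after $R$ rounds with probability at most $n(3/4)^R$.

Each $Q$ has size between $2$ and $O(n)$. Thus, given the past, a round has span $O(j\log^2 n)$ with probability at least $1-2^{-j}$, for every $j\ge1$. By the Chernoff bound for sums with geometric tails, the first $R$ rounds have span $O(R\log^2 n)$ except with probability $2^{-R}$. Taking $R=\Theta(c\log n)$ gives span $O(c\log^3 n)$ with probability at least $1-n^{-c}$. ∎

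## 6 Conclusion

We gave a short proof of the theorem of Dong et al. on FAST-BCC. Correctness rests on one local statement: where two tree edges of different colors meet, the common vertex separates their other endpoints. The cost bounds rest on standard primitives applied to inputs of size $O(n)$.

## References

[1] N. Ben-David, G. E. Blelloch, J. T. Fineman, P. B. Gibbons, Y. Gu, C. McGuffey, and J. Shun. Implicit decomposition for write-efficient connectivity algorithms. *IPDPS*, 2018.

[2] G. E. Blelloch, J. T. Fineman, Y. Gu, and Y. Sun. Optimal parallel algorithms in the binary-forking model. *SPAA*, 2020.

[3] L. Dhulipala, G. E. Blelloch, and J. Shun. Theoretically efficient parallel graph algorithms can be fast and scalable. *ACM Trans. Parallel Comput.* 8(1), 2021.

[4] L. Dhulipala, C. McGuffey, H. Kang, Y. Gu, G. E. Blelloch, P. B. Gibbons, and J. Shun. Sage: Parallel semi-asymmetric graph algorithms for NVRAMs. *PVLDB* 13(9), 2020. arXiv:1910.12310.

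[5] X. Dong, L. Wang, Y. Gu, and Y. Sun. Provably fast and space-efficient parallel biconnectivity. *PPoPP*, 2023. arXiv:2301.01356.

[6] Y. Gu, J. Shun, Y. Sun, and G. E. Blelloch. A top-down parallel semisort. *SPAA*, 2015.

[7] J. Hopcroft and R. Tarjan. Algorithm 447: Efficient algorithms for graph manipulation. *Commun. ACM* 16(6), 1973.

[8] G. L. Miller, R. Peng, and S. C. Xu. Parallel graph decompositions using random shifts. *SPAA*, 2013. arXiv:1307.3692.

[9] D. Pritchard and R. Thurimella. Fast computation of small cuts via cycle space sampling. *ACM Trans. Algorithms* 7(4), 2011. arXiv:cs/0702113.

[10] J. Shun, L. Dhulipala, and G. E. Blelloch. A simple and practical linear-work parallel algorithm for connectivity. *SPAA*, 2014.

[11] R. E. Tarjan and U. Vishkin. An efficient parallel biconnectivity algorithm. *SIAM J. Comput.* 14(4), 1985.
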